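# From Algorithms to Contracts by Overpaying and Taking a Rebate

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal hires an agent to perform costly actions, which must fit a budget and form an independent set of a matroid or a matching in a graph. Doron-Arad, Shachnai, Shmerler and Talgam-Cohen proved that this contract problem admits an EPTAS. Their proof redesigns the underlying algorithms so that they approximate the utilities of both parties at once.

We show that approximating the agent's utility alone is enough. One computes an approximate best response to a slightly too generous contract, and then lowers the contract until a small fraction of the agent's utility has passed to the principal. A single inequality shows that this rebate covers the principal's loss from the approximation. This gives all of their single-agent approximation schemes by one deterministic argument, and answers their question about black-box reductions in the single-agent setting. We also prove the required incentive-free EPTAS, so that the main theorem depends only on the greedy algorithm for matroids and on maximum-weight matching.

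## 1 Introduction

We begin with an optimization problem and its delegated version. In both, $\mathcal V$ is a family of *feasible* subsets of a set $\mathcal A$ of $n$ actions, and we write $v(S)=\sum_{i\in S}v_i$.

**Problem 1 (Optimization).** Given values $v_i\ge0$, find $S\in\mathcal V$ maximizing $v(S)$.

**Problem 2 (Optimization under a contract).** Action $i$ brings the principal a reward $p_i\ge0$ and costs the agent $c_i\ge0$. Under a contract $\alpha\in(0,1)$, a set $S$ gives the agent and the principal the utilities
$$u_a(S,\alpha)=\alpha p(S)-c(S),\qquad u_p(S,\alpha)=(1-\alpha)p(S).$$
The pair $(S,\alpha)$ is *incentive compatible* (IC) if $S$ maximizes $u_a(\cdot,\alpha)$ over $\mathcal V$. Maximize $u_p$ over IC pairs. We denote the supremum by $\mathrm{OPT}$.

Doron-Arad, Shachnai, Shmerler and Talgam-Cohen [1] gave approximation schemes for Problem 2 under several types of constraints, each through a purpose-built subroutine. They left the following open.

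**Question 1.** Does black-box access to an approximation scheme for Problem 1 suffice to approximate Problem 2?

**Overview of contribution.** We show that it does, for every downward-closed family. This leads to a short proof of the main theorem of [1], the EPTAS for budgeted matroid and budgeted matching constraints. We do not revisit their separate results on hardness and on multiple agents.

### 1.1 Challenges and Impossibilities

Even for a knapsack constraint, it is NP-hard to approximate the utility of one party while being exact for the other [1]. Both requirements must therefore be relaxed.

The challenge is that a good set for the agent can be a bad set for the principal. Take two mutually exclusive actions with $(p,c)=(1,0)$ and $(p,c)=(M,(M-1)/2)$. At $\alpha=1/2$ the agent is indifferent between them, while the principal's utilities differ by a factor of $M$. For this reason [1] treats each fixed contract as a problem with two objectives.

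### 1.2 Our Results

We use the solution concept of [1]. Let $U(\alpha)=\max_{S\in\mathcal V}u_a(S,\alpha)$.

**Definition 1.1.** An *approximation scheme* for Problem 2 takes $\varepsilon>0$ and returns $S\in\mathcal V$ and $\alpha\in(0,1)$ with
$$u_a(S,\alpha)\ge(1-\varepsilon)U(\alpha)\qquad\text{and}\qquad u_p(S,\alpha)\ge(1-\varepsilon)\mathrm{OPT}.\tag{1}$$
A pair satisfying the first inequality is called *$\varepsilon$-IC*.

**Theorem 1.2 (Main theorem of [1]).** Problem 2 admits an EPTAS under a budgeted matroid constraint and under a budgeted matching constraint.

Our proof goes through a general reduction (Theorem 4.1), whose consequences are listed in Table 1. All of these schemes are deterministic, whereas the matching scheme of [1] is randomized.

| Constraint | Problem 1 | Problem 2 |
|---|---|---|
| One budget | FPTAS [12] | FPTAS |
| A constant number of budgets | PTAS [8] | PTAS |
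| Budgeted matroid | EPTAS (Theorem 5.1) | EPTAS |
| Budgeted matching | EPTAS (Theorem 5.1) | EPTAS |

*Table 1: The four single-agent schemes of [1], obtained from one reduction.*

The reduction proves Theorem 1.2 with running time $2^{O(\varepsilon^{-2}\log(1/\varepsilon))}\cdot\mathrm{poly}$. The theorem in [1] does not specify an exponent, but the analysis there gives $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}\cdot\mathrm{poly}$. Appendix A recovers that bound deterministically. It follows the plan of [1] more closely and is not needed for Theorem 1.2.

### 1.3 Related Work

**Algorithmic contract theory.** Dütting, Ezra, Feldman and Kesselheim [6] approximate the optimal contract by computing exact best responses on a geometric grid. Lemma 4.3 is essentially their discretization. Overpaying to offset an inexact response is also a known idea; see Dütting, Roughgarden and Talgam-Cohen [7].

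The closest argument to ours is in [1, Appendix A.5]. It queries the contract $\alpha^*+\varepsilon$ with accuracy $\varepsilon^2$ and obtains *additive* guarantees for normalized rewards. Our inequality (3) is the same comparison. The step we add is the rebate, which makes both guarantees multiplicative without any normalization.

**Budgeted maximization.** EPTASs for Problem 1 under our two constraints are due to Doron-Arad, Kulik and Shachnai [3, 4]. The running time in Theorem 5.1 is stated in [1], and a different scheme attaining it for matroids appears in [5]. Section 5 is a short arrangement of known ideas:

- Lemma 5.2 is a result of Berger, Bonifaci, Grandoni and Schäfer [2], with a weaker constant. Our proof uses an exchange walk in the manner of Ravi and Goemans [13] and a complementation argument of Grandoni and Zenklusen [10].
- Lemma 5.3 condenses the representative-set method of [3, 4], using the two value thresholds of [1].

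### 1.4 Organization

Section 2 fixes conventions and Section 3 explains the idea. Section 4 proves the reduction. Section 5 supplies the algorithm for Problem 1 and completes the proof of Theorem 1.2. Section 6 lists open questions.

## 2 Preliminaries

The family $\mathcal V$ is nonempty and closed under taking subsets. In particular $U\ge0$. Since rewards are nonnegative, $U$ is nondecreasing.

For the two constraints in Theorem 1.2, we are given sizes $w_i\ge0$ and a budget $W\ge0$, and
$$\mathcal V=\{S\in\mathcal I: w(S)\le W\}.$$
Here $\mathcal I$ consists of the independent sets of a matroid, given by an independence oracle, or of the matchings of a graph with edge set $\mathcal A$. In both cases we call the members of $\mathcal I$ *independent*. For any rational weights, a maximum-weight independent set can be found in polynomial time, by the greedy algorithm or by Edmonds' matching algorithm [14].

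Inputs are rational, and after scaling we take them to be integers. We write $\mathrm{poly}$ for a polynomial in the input length, and we assume that $1/\varepsilon\ge2$ is an integer. Let $P=p(\mathcal A)+2$. We abbreviate $S\cup\{b\}$ and $S\setminus\{a\}$ by $S+b$ and $S-a$.

## 3 Overview of Techniques

**Local phase.** Let $\alpha^*$ be an optimal contract, and raise it to $\beta$ by giving up about an $\eta$-fraction of the principal's share. Under $\beta$, the agent prefers the optimal set to any set of lower reward, by a margin at least proportional to the difference in reward. It follows that a response with relative error $\eta^2$ costs the principal at most $\eta$ times the *agent's* utility.

This loss may be large compared with $\mathrm{OPT}$. However, a small fraction of the agent's utility is exactly what approximate incentive compatibility allows the principal to take back. She does so by keeping the set and lowering the contract.

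**Global phase.** We try every $\beta$ on a geometric grid. Each resulting pair is $\varepsilon$-IC, so we return the one that is best for the principal.

**Interpretation.** The set is computed for one contract and offered under another, so no subroutine ever handles two objectives. This removes the need for the two-objective representative sets, linear programs, randomized rounding and threshold search of [1].

## 4 A Black-Box Reduction for Single-Agent Settings

**Theorem 4.1.** Let $\mathsf{ALG}$ be a $(1-\varepsilon^2/5)$-approximation algorithm for Problem 1 over $\mathcal V$. A pair satisfying (1) can be computed with $O(\varepsilon^{-1}\log P)$ calls to $\mathsf{ALG}$. The lengths of the queries and the remaining work are polynomial in the input length and $1/\varepsilon$.

### 4.1 Local Phase

**Lemma 4.2 (Rebate).** Let $\eta,\beta\in(0,1)$. Let $S\in\mathcal V$ be such that $u:=u_a(S,\beta)$ satisfies $U(\beta)\le(1+\eta^2)u$. Define
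$$\alpha=\beta-\frac{\eta u}{p(S)},$$
or $\alpha=\beta$ if $p(S)=0$. Then $\alpha\in(0,1)$, and:

1. $u_a(S,\alpha)\ge(1-2\eta)U(\alpha)$.
2. $u_p(S,\alpha)\ge(1-\beta)p(S^*)$ for every IC pair $(S^*,\alpha^*)$ with $\beta-\alpha^*\ge\eta(1-\beta)$.

*Proof.* We have $0\le u\le\beta p(S)$. Hence $(1-\eta)\beta\le\alpha\le\beta$, and
$$u_a(S,\alpha)=(1-\eta)u,\qquad u_p(S,\alpha)=(1-\beta)p(S)+\eta u.\tag{2}$$
The first claim follows from $U(\alpha)\le U(\beta)\le(1+\eta^2)u$ and $\frac{1-\eta}{1+\eta^2}\ge1-2\eta$.

For the second claim, $u_a(S^*,\alpha^*)\ge u_a(S,\alpha^*)$ gives
$$(\beta-\alpha^*)\bigl(p(S^*)-p(S)\bigr)\le u_a(S^*,\beta)-u_a(S,\beta).\tag{3}$$
The right side is at most $U(\beta)-u\le\eta^2u$. Multiplying by $\frac{1-\beta}{\beta-\alpha^*}\in(0,1/\eta]$, we get
$$(1-\beta)\bigl(p(S^*)-p(S)\bigr)\le\eta u.$$
By (2), this is the second claim. ∎

### 4.2 Global Phase

For $\eta\in(0,1)$, define the grid
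$$G_\eta=\bigl\{1-(1+\eta)^{-j}: j=1,\dots,1+\lceil\log_{1+\eta}P\rceil\bigr\}.$$

**Lemma 4.3.** For every IC pair $(S^*,\alpha_0)$, there are an IC pair $(S^*,\alpha^*)$ with $\alpha^*\le\alpha_0$ and a point $\beta\in G_\eta$ such that
$$(1+\eta)(1-\beta)\le1-\alpha^*\le(1+\eta)^2(1-\beta).\tag{4}$$

*Proof.* Let $\alpha^*=\min\{\alpha_0,1-1/P\}$. For each $T\in\mathcal V$, the affine function $u_a(S^*,\cdot)-u_a(T,\cdot)$ has integer coefficients and slope of absolute value at most $P$. Unless it vanishes identically, it therefore has no root in $(1-1/P,1)$. It is nonnegative at $\alpha_0$, and hence also at $\alpha^*$. So $(S^*,\alpha^*)$ is IC.

Take the least $i\ge1$ with $(1+\eta)^{-i}\le1-\alpha^*$. Then $i\le\lceil\log_{1+\eta}P\rceil$, and $\beta=1-(1+\eta)^{-i-1}$ satisfies (4). ∎

> **Algorithm 1: Overpay and Rebate**
>
> Set $\eta=\varepsilon/2$. For each $\beta\in G_\eta$:
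>
> 1. Run $\mathsf{ALG}$ with values $v_i=\max\{\beta p_i-c_i,0\}$.
> 2. Remove from its output the actions with $\beta p_i<c_i$, and call the result $S$.
> 3. Record $(S,\alpha)$, with $\alpha$ as in Lemma 4.2.
>
> Return the recorded pair with the largest $u_p$.

*Proof of Theorem 4.1.* Since $\mathcal V$ is downward closed, the optimum in Step 1 is $U(\beta)$. Therefore
$$u_a(S,\beta)\ge(1-\varepsilon^2/5)\,U(\beta)\ge\frac{U(\beta)}{1+\eta^2}.$$
Lemma 4.2 applies, and every recorded pair is $\varepsilon$-IC.

Now fix any IC pair $(S^*,\alpha_0)$, and take $\alpha^*$ and $\beta$ from Lemma 4.3. The left inequality in (4) says that $\beta-\alpha^*\ge\eta(1-\beta)$. So the pair recorded for $\beta$ satisfies
$$u_p(S,\alpha)\ge(1-\beta)p(S^*)\ge\frac{(1-\alpha^*)p(S^*)}{(1+\eta)^2}\ge(1-\varepsilon)\,u_p(S^*,\alpha_0).$$
Taking the supremum over IC pairs proves (1) for the returned pair. Finally, the grid has $O(\varepsilon^{-1}\log P)$ points, each of bit length polynomial in $1/\varepsilon$ and $\log P$. ∎

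## 5 Budgeted Matroid and Matching

Theorem 1.2 already follows from Theorem 4.1 and the schemes of [3, 4]. To keep the argument self-contained, we prove the scheme we need. Incentives play no role in its proof.

**Theorem 5.1.** Under a budgeted matroid or budgeted matching constraint, Problem 1 has a deterministic $(1-\delta)$-approximation running in time $2^{O(\delta^{-1}\log(1/\delta))}\cdot\mathrm{poly}$.

### 5.1 Actions of Small Value

**Lemma 5.2.** Suppose $v_i\le\mu$ for all $i$, where $\mu>0$. A feasible set whose value is within $6\mu$ of the optimum can be found in polynomial time.

*Proof.* For $\lambda\ge0$, compute an independent set maximizing $v-\lambda w$. If the maximizer for $\lambda=0$ fits the budget, return it. The maximizer for $\lambda=2\mu$ has total size zero, because sizes are integers. Bisection thus gives $0\le\lambda<\lambda'$ with $(\lambda'-\lambda)w(\mathcal A)\le\mu$, together with maximizers $B$ for $\lambda$ and $A$ for $\lambda'$ such that $w(A)\le W<w(B)$.

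Put $\ell=v-\lambda w$. Then $\ell_i\le\mu$ for all $i$, and
$$\ell(A)\ge v(A)-\lambda'w(A)\ge v(B)-\lambda'w(B)\ge\ell(B)-\mu.$$

We construct sets $A=X_0,X_1,\dots,X_r\supseteq B$, with $r\le n$, that have three properties. Each step adds at most one action. Each $X_j$ becomes independent after deleting at most two actions. Each $X_j$ satisfies $\ell(X_j)\ge\ell(A)-2\mu$.

*Matroid.* Given an independent set $X_j\not\supseteq B$, pick $b\in B\setminus X_j$. If $X_j+b$ is independent, let it be $X_{j+1}$; here $\ell_b\ge0$ by the optimality of $B$. Otherwise let $C$ be the circuit in $X_j+b$. Since $C-b$ spans $b$ and $B-b$ does not, some $a\in C-b$ lies outside the span of $B-b$. Then $a\notin B$ and $B-b+a$ is independent, so $\ell_a\le\ell_b$. Put $X_{j+1}=X_j-a+b$. In both cases the new set is independent, contains one more action of $B$, and has no smaller $\ell$-value.

*Matching.* The symmetric difference $A\triangle B$ consists of alternating paths and cycles. List its edges one component at a time, in order along each component, and let $F_j$ be the first $j$ edges. Put $X_j=A\triangle F_j$ and $Y_j=B\triangle F_j$. In each of these sets, a vertex can meet two edges only if it is an end of the listed part of an unfinished component. So each becomes a matching after at most two deletions. In particular $\ell(Y_j)\le\ell(B)+2\mu$, and therefore
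$$\ell(X_j)=\ell(A)+\ell(B)-\ell(Y_j)\ge\ell(A)-2\mu.$$

In either case, choose $j$ with $w(X_j)\le W<w(X_{j+1})$. For every feasible $S$,
$$v(X_{j+1})\ge\ell(B)-3\mu+\lambda W\ge\ell(S)+\lambda w(S)-3\mu=v(S)-3\mu.$$
Thus $v(X_j)\ge v(S)-4\mu$. Deleting at most two actions makes $X_j$ feasible and loses at most $2\mu$ more. ∎

### 5.2 Constructing a Representative Set

Fix an integer $k\ge2$. Call action $i$ *large* if $v_i>1/k$ and *tiny* if $v_i\le1/k^2$. Given a partition of the large actions into classes, a *move* replaces one large action of a set by another from the same class and deletes at most two tiny actions.

**Lemma 5.3.** Given any partition of the large actions into $m$ classes, one can compute in polynomial time a set $R$ of at most $4mk^4$ large actions with the following property. Every feasible $S$ with $v(S)\le1$ can be turned, by fewer than $k$ moves, into a feasible set that has fewer than $k$ large actions, all in $R$.

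*Proof.* Let $t=k^2$. Scan each class in nondecreasing order of size. Keep an action if, together with the actions already kept from its class, it forms:

- for a matroid, an independent set of at most $t$ actions;
- for a matching, a simple graph with maximum degree at most $2t$ and at most $4t^2$ edges.

Let $R$ be the set of all kept actions.

Since $v(S)\le1$, the set $S$ has fewer than $k$ large actions and fewer than $t$ non-tiny actions. Moves preserve both counts. It therefore suffices to show that any large $a\in S\setminus R$ can be replaced by an action of $R$ in a move that preserves feasibility.

Let $D$ be the set of non-tiny actions in $S-a$. Let $X$ be the set of actions that had been kept from the class of $a$ when $a$ was rejected. We claim that $D+b$ is independent for some $b\in X\setminus D$.

*Matroid.* Either $|X|=t>|D|$, or $X$ spans $a$, which $D$ does not. In both cases some $b\in X$ lies outside the span of $D$.

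*Matching.* The set $D$ covers fewer than $2t$ vertices, and it covers neither end of $a$. If $X$ has an edge parallel to $a$, take that edge. If $X$ has $2t$ edges at one end of $a$, their other ends are distinct, so one of these edges avoids $D$. Otherwise $|X|=4t^2$, while fewer than $2t\cdot2t$ edges of $X$ touch $D$.

This proves the claim. The action $b$ is large and lies outside $D+a$, so $b\notin S$. In a matroid, $S-a+b$ contains at most one circuit. Such a circuit is not contained in $D+b$, so it has a tiny action, which we delete. In a matching, $b$ meets at most two edges of $S-a$. They are outside $D$, hence tiny, and we delete them. The result is independent, and it fits the budget because $w_b\le w_a$. ∎

### 5.3 Completing the Proof

Let $L$ be a feasible set of large actions. Its *residual instance* is obtained by contracting $L$ in the matroid, or deleting the vertices covered by $L$ in the graph, then discarding all large actions and reducing the budget to $W-w(L)$. This is an instance of the same type. Its feasible sets are exactly the sets $T$ of non-large actions with $L\cup T\in\mathcal V$.

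*Proof of Theorem 5.1.* Let $k=\lceil18/\delta\rceil$, and assume the optimum $V$ is positive. We try dividing the values by each of the polynomially many relevant powers of two, so we may assume $1/2\le V\le1$. Discard the actions with $v_i>1$, which belong to no feasible set. Classify the large actions by $\lfloor k^2v_i\rfloor$. There are at most $k^2$ classes, so Lemma 5.3 gives a set $R$ with $|R|\le4k^6$.

For each feasible $L\subseteq R$ with $|L|<k$, apply Lemma 5.2 with $\mu=1/k$ to the residual instance, and add $L$ to the output. Return the best set found.

A move loses at most $3/k^2$ in value. Applying Lemma 5.3 to an optimal set, we see that one of the enumerated sets $L$ is the large part of a feasible set of value at least $V-3/k$. For this $L$ we obtain value at least $V-9/k\ge(1-\delta)V$. There are at most $(4k^6+1)^k$ choices of $L$, which gives the running time. ∎

*Proof of Theorem 1.2.* Apply Theorem 4.1 to the algorithm of Theorem 5.1 with $\delta=\varepsilon^2/5$. ∎

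## 6 Discussion

Under Definition 1.1, adding a single agent's incentives preserves the existence of an FPTAS, an EPTAS or a PTAS. This also covers constraints not treated in [1]. For example, the scheme of [4] for budgeted matroid intersection now gives a contract scheme running in time $f(1/\varepsilon)\cdot\mathrm{poly}$ for a computable function $f$. Likewise, any FPTAS for budgeted matching would carry over to contracts.

Two questions remain:

- Must a black-box reduction ask for accuracy of order $\varepsilon^2$, or does a coarser approximation suffice?
- Is there a comparable reduction for multiple agents, where the equilibrium must be exact?

## Appendix A: A Sharper Running Time

**Proposition A.1.** The schemes of Theorem 1.2 can be made to run in deterministic time $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}\cdot\mathrm{poly}$.

Here we track both utilities, as [1] does, and round in the manner of [9, 10]. Let $\mathcal P$ be the convex hull of the incidence vectors of independent sets. We use three known facts.

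- **(a)** A vertex of the intersection of $\mathcal P$ with given half-spaces can be found in polynomial time, if the intersection is nonempty. A rational point in a $d$-dimensional face of $\mathcal P$ can be written, in polynomial time, as a convex combination of at most $d+1$ vertices [11].
- **(b)** For a matroid, a point in a $d$-dimensional face of $\mathcal P$ has at most $2d$ fractional coordinates [10, Theorem 4].
- **(c)** Given $s$ nonatomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $s$ intervals has measure $\theta$ in all of them [15].

**Lemma A.2.** Let $x,y\in[0,\mu]^{\mathcal A}$ and targets $\tau_x,\tau_y$ be given. Suppose some feasible set $S$ has $x(S)\ge\tau_x$ and $y(S)\ge\tau_y$. Then a feasible set that falls short of each target by at most $O(\mu)$ can be found in polynomial time.

*Proof.* Find a vertex $z$ of
$$\{z\in\mathcal P: x\cdot z\ge\tau_x,\ y\cdot z\ge\tau_y,\ w\cdot z\le W\}.$$
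It lies in a face of $\mathcal P$ of dimension at most three. For a matroid, round $z$ down and use (b).

For a matching, $z$ is a convex combination of at most four matchings. It suffices to apply the following merging step at most three times. Given matchings $A,B$ and $\theta\in[0,1]$, we find a matching whose size is at most that of $\theta\mathbf 1_A+(1-\theta)\mathbf 1_B$, and whose $x$-value and $y$-value are each at most $48\mu$ below those of this vector.

List $A\triangle B$ as in Lemma 5.2, and identify the $j$th edge with $[j-1,j]$. For each $f\in\{x,y,w\}$, define two measures by spreading $f_e$ uniformly over the interval of $e$, one using the edges of $A\setminus B$ and one using those of $B\setminus A$. Applying (c) to the nonzero measures, after normalization, gives a union $J$ of at most six intervals that carries a $\theta$-fraction of all six.

Assign to each edge of $A\setminus B$ the length of its part inside $J$, to each edge of $B\setminus A$ the length of its part outside $J$, and to each edge of $A\cap B$ the number $1$. This vector has the same $x$-, $y$- and $w$-values as $\theta\mathbf 1_A+(1-\theta)\mathbf 1_B$.

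At most $24$ edges contain an endpoint of $J$. Set these edges to zero, along with the first edge of each component containing one of them. This changes at most $48$ coordinates and leaves an integral vector. If two adjacent edges of $A\triangle B$ are both spared, they lie on the same side of $J$, so exactly one of them is selected. The result is therefore a matching with the required values.

This matching depends only on the integer point or open unit interval containing each endpoint of $J$. We can try all of these polynomially many possibilities. ∎

*Proof of Proposition A.1.* Fix $\beta\in G_{\varepsilon/4}$. Put $q=\beta p-c$, and let $S_\beta$ be a best response to $\beta$. We first find a feasible $S$ with
$$q(S)\ge(1-\varepsilon)U(\beta)\qquad\text{and}\qquad p(S)\ge(1-\varepsilon/2)\,p(S_\beta).\tag{5}$$
Discard the actions with $q_i<0$, none of which lies in $S_\beta$. If $U(\beta)=0$, every remaining feasible set is a best response, and Theorem 5.1 applied to $p$ gives (5).

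Otherwise $p(S_\beta)$ and $q(S_\beta)$ are positive. Let $k=\Theta(1/\varepsilon)$ be a sufficiently large integer. Guess the largest integer powers $\hat p,\hat q$ of $1+1/k$ that do not exceed $p(S_\beta),q(S_\beta)$, respectively. The number of guesses is polynomial in $k$ and the input length. Put
$$x=\frac{p}{4\hat p},\qquad y=\frac{q}{4\hat q},\qquad v=x+y.$$
For the correct guess, $x(S_\beta)$ and $y(S_\beta)$ lie in $[1/4,1/2]$, so $v(S_\beta)\le1$.

Discard the actions with $v_i>1$, and classify the large ones by the pair $(\lfloor k^2x_i\rfloor,\lfloor k^2y_i\rfloor)$. Lemma 5.3 gives a set $R$ with $|R|=O(k^8)$. A move loses at most $3/k^2$ in each of $x$ and $y$. So some feasible set has both values at least $1/4-3/k$ and has a large part $L\subseteq R$ with $|L|<k$.

Enumerate the $k^{O(k)}$ feasible choices of $L$. Apply Lemma A.2 to each residual instance, with $\mu=1/k$ and targets $1/4-3/k-x(L)$ and $1/4-3/k-y(L)$. Skip $L$ if the linear program is infeasible, and otherwise add $L$ to the output.

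Over all guesses, this produces a list of feasible sets. One of them attains a fraction $1-O(1/k)\ge1-\varepsilon/2$ of both $p(S_\beta)$ and $q(S_\beta)=U(\beta)$. Among the listed sets whose $q$-value is at least $1-\varepsilon/2$ times the largest listed $q$-value, choose $S$ maximizing $p$. This set satisfies (5).

Return the best pair $(S,\beta)$ for the principal over the grid. It is $\varepsilon$-IC by (5). For any IC pair $(S^*,\alpha_0)$, take $\alpha^*$ and $\beta$ from Lemma 4.3. Inequality (3) holds for every feasible set, and applying it to $S_\beta$ gives $p(S_\beta)\ge p(S^*)$. Hence the pair computed for this $\beta$ has
$$u_p(S,\beta)\ge\frac{1-\varepsilon/2}{(1+\varepsilon/4)^2}\,u_p(S^*,\alpha_0)\ge(1-\varepsilon)\,u_p(S^*,\alpha_0).$$
This proves (1), and the total running time is $k^{O(k)}\cdot\mathrm{poly}$. ∎
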